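\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\E}{{\mathbf E}}
\renewcommand{\P}{{\mathbf P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Why do extra updates never delay mixing\\ in monotone systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The censoring inequality of Peres and Winkler says that, in a monotone spin
system started at the top configuration, omitting updates leaves the outcome
stochastically larger and no closer to equilibrium in total variation.
We give a short proof by conditioning. We run the dynamics backward and forward
from an omitted update, and freeze everything except the spin being updated.
The comparison then becomes the inequality $pq\le\min(p,q)$ for two
probabilities $p$ and $q$.
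\end{abstract}

\section{Introduction}

Mixing times for Glauber dynamics are often bounded by discarding inconvenient
updates. For monotone systems this is justified by the censoring inequality of
Peres and Winkler \cite{PW}, who used it to pass from block dynamics to
single-site dynamics and to compare update schedules. This note gives a simpler
proof of the inequality, in its original generality.

The original proof shows that the likelihood ratio with respect to equilibrium
stays increasing, and then uses Chebyshev's correlation inequality to show that
each update lowers the distribution. It has been adapted to card shuffling
\cite{La} and to continuous spins \cite{CLL}. The simplest earlier proof known
to us is due to Fill and Kahn \cite[\S\S 2, 3, 8]{FK}; see also \cite{BCV}.
They order Markov kernels by their action on pairs of monotone functions, prove
that this order respects products, and use positive correlations to place a
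single-site update below the identity.

In outline, our argument is as follows.
\begin{itemize}
\item A run from the top is a run in equilibrium, conditioned on its past
leading back to the top.
\item Single out one update, at a site $v$. Freeze the other spins at that
moment, and the random choices of all the other updates. Then ``the past leads
back to the top'' and ``the future leads into a given increasing set'' each say
that the spin at $v$ exceeds some threshold. Call their probabilities $p$
and~$q$.
\item If the update is made, these conditions concern two independent spins,
and both hold with probability $pq$. If it is omitted, they concern the same
spin, and both hold with probability $\min(p,q)$.
\end{itemize}
The first step is the time reversal behind Fill's perfect sampling algorithm
\cite{Fi, FMMR}, and the freezing uses the monotone coupling familiar from Propp
and Wilson \cite{PrW}. We have not seen them combined in this way to prove the
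censoring inequality. The proof, in \S\ref{pf}, relies on no outside result.
In \S\ref{comp} we compare it with its predecessors.

\subsection{Terminology}

The setting is that of \cite{PW}. Let $V$ be a finite set of sites and $S$ a
finite, totally ordered set of spins. Let $\pi$ be a probability distribution on
$S^V$ with support $\Omega$. Hard constraints are allowed, so $\Omega$ need not
be all of $S^V$. Configurations are ordered coordinatewise, and the {\bf top}
configuration $\top$ is the greatest element of $\Omega$.

For $\sigma\in\Omega$, let $\sigma_v^\bullet$ consist of the configurations in
$\Omega$ that agree with $\sigma$ off $v$. This set is totally ordered.
An {\bf update} at $v$ replaces $\sigma$ by a sample from
$$
P_v(\sigma,\cdot)=\pi(\,\cdot\mid\sigma_v^\bullet).
$$
The system is {\bf monotone} if, for all $v$ and all $\sigma\le\tau$ in
$\Omega$, the new spin at $v$ is stochastically no larger under
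$P_v(\sigma,\cdot)$ than under $P_v(\tau,\cdot)$.

A subset of $\Omega$ is {\bf increasing} if its indicator is (weakly)
increasing. We write $\mu\preceq\nu$ if $\mu(U)\le\nu(U)$ for every increasing
set $U$. This is the usual stochastic domination, since an increasing function
is a constant plus a nonnegative combination of such indicators. The total
variation distance is $\|\mu-\pi\|=\max_{U\subseteq\Omega}\,(\mu(U)-\pi(U))$,
and the maximum is attained at $U=\{\sigma:\mu(\sigma)>\pi(\sigma)\}$.

\subsection{Main result}

\begin{theorem}[{Peres and Winkler \cite[Theorem 1.1]{PW}}]\label{main}
Start a monotone system at $\top$. Let $\mu$ be its distribution after updates
along a finite sequence of sites, and $\nu$ its distribution after updates along
a subsequence. Then
$$
\mu\preceq\nu \qquad\mbox{and}\qquad \|\mu-\pi\|\le\|\nu-\pi\|.
$$
The same is true when the sequence and the subsequence are drawn in advance from
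an arbitrary joint distribution.
\end{theorem}

As in \cite{PW}, the proof also works for any initial distribution $\mu_0$ with
$\mu_0/\pi$ increasing; see Remark~\ref{start}. Holroyd \cite{Ho} showed that
the total variation inequality can fail for systems that are not monotone.

\section{Proof of the censoring inequality (Theorem~\ref{main})}\label{pf}

Realize an update at $v$ as a random map $F_v:\Omega\to\Omega$ in the standard
way. Draw a single uniform $\theta\in(0,1)$, and for every $\sigma$ let the new
spin be the least $s$ at which its distribution function under
$P_v(\sigma,\cdot)$ is at least $\theta$. Monotonicity of the system says that
$F_v$ preserves order. For a sequence $w=(v_1,\dots,v_m)$, put
$F_w=F_{v_m}\circ\dots\circ F_{v_1}$, with a fresh $\theta$ for each factor.
This map also preserves order. Write $\bar w$ for $w$ read backward.

\begin{lemma}\label{rev}
The distribution $\mu$ of $F_w(\top)$ satisfies
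\begin{equation}\label{reverse}
\pi(\top)\,\mu(\sigma)=\pi(\sigma)\,\P\big(F_{\bar w}(\sigma)=\top\big).
\end{equation}
That is, if $X\sim\pi$ is independent of $F_{\bar w}$, then the event
$F_{\bar w}(X)=\top$ has probability $\pi(\top)$, and given this event $X$ has
distribution $\mu$.
\end{lemma}

\begin{proof}
Since $\pi(\sigma)P_v(\sigma,\tau)$ is symmetric in $\sigma$ and $\tau$,
$$
\pi(\sigma_0)\prod_{i=1}^m P_{v_i}(\sigma_{i-1},\sigma_i)
=\pi(\sigma_m)\prod_{i=1}^m P_{v_i}(\sigma_i,\sigma_{i-1}).
$$
Sum over all paths with $\sigma_0=\top$ and $\sigma_m=\sigma$.
\end{proof}

\begin{theorem}\label{one}
Let $a$ and $b$ be sequences of sites and $v$ a site. Starting from $\top$, let
$\mu$ result from the updates $(a,v,b)$ and $\nu$ from the updates $(a,b)$.
Then $\mu\preceq\nu$.
\end{theorem}

\begin{proof}
Fix an increasing set $U$. Take $X\sim\pi$, $F_{\bar a}$, $F_v$ and $F_b$
independent, and put
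$$
X'=F_v(X),\qquad A=F_{\bar a}^{-1}(\{\top\}),\qquad B=F_b^{-1}(U).
$$
The random sets $A$ and $B$ are increasing, because the maps preserve order.
By Lemma~\ref{rev}, given $X\in A$, the configuration $X$ is distributed as the
result of the updates $a$ from $\top$. Hence
\begin{equation}\label{two}
\pi(\top)\,\mu(U)=\P(X\in A,\ X'\in B),\qquad
\pi(\top)\,\nu(U)=\P(X\in A,\ X\in B).
\end{equation}

Now condition on $A$, $B$ and $L=X_v^\bullet$. Then $X$ and $X'$ are independent
samples from $\pi(\,\cdot\mid L)$. Let $p=\pi(A\mid L)$ and $q=\pi(B\mid L)$.
The first event in (\ref{two}) has conditional probability $pq$. As $L$ is
totally ordered, one of $A\cap L$ and $B\cap L$ contains the other, so the
second event has conditional probability $\min(p,q)$. Since $pq\le\min(p,q)$,
we get $\mu(U)\le\nu(U)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
For fixed sequences, omitting the updates one by one gives $\mu\preceq\nu$.
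Moreover $\mu/\pi$ is increasing, by (\ref{reverse}), since $F_{\bar w}$
preserves order. Both properties survive averaging, so they hold for random
sequences too. Thus $U=\{\sigma:\mu(\sigma)>\pi(\sigma)\}$ is an increasing set,
and
\[
\|\mu-\pi\|=\mu(U)-\pi(U)\le\nu(U)-\pi(U)\le\|\nu-\pi\|. \qedhere
\]
\end{proof}

\begin{remark}\label{start}
The argument is unchanged if we start from $\pi(\,\cdot\mid D)$, where $D$ is
any nonempty increasing set. In Lemma~\ref{rev}, sum over $\sigma_0\in D$;
thereafter read $D$ for $\{\top\}$ and $\pi(D)$ for $\pi(\top)$.
Every distribution $\mu_0$ with $\mu_0/\pi$ increasing is a mixture of such
starts. Indeed, if $t_1<\dots<t_r$ are the positive values of $\mu_0/\pi$, with
$t_0=0$ and $D_i=\{\mu_0/\pi\ge t_i\}$, then
$$
\mu_0=\sum_{i=1}^r (t_i-t_{i-1})\,\pi(D_i)\,\pi(\,\cdot\mid D_i).
$$
Including the choice of $i$ in the averaging above proves Theorem~\ref{main}
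for $\mu_0$.
\end{remark}

\section{Comparison of proofs}\label{comp}

Like the proofs in \cite{PW} and \cite{FK}, ours rests on monotonicity and
reversibility. The reduction to one omitted update and the final passage to
total variation are taken from \cite{PW}. The difference is in the main step,
Theorem~\ref{one}.

The earlier proofs average over each update as it occurs. Indicators of
increasing sets then turn into general increasing functions, and those proofs
need two tools to handle them. One is a correlation inequality, applied at the
omitted update. The other carries the hypothesis and the conclusion of that
inequality through the remaining updates: in \cite{PW} it is an induction on
likelihood ratios and stochastic domination, and in \cite{FK} it is the order on
kernels with its product rule.

Here the averaging comes last, so sets remain sets. The whole past is the set
$A$, the whole future is the set $B$, and each side of the inequality is
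evaluated exactly:
$$
\mu(U)=\frac{\E[\,pq\,]}{\pi(\top)},\qquad
\nu(U)=\frac{\E[\,\min(p,q)\,]}{\pi(\top)}.
$$
Of the correlation inequality, only the trivial case of two nested events
remains. (That this case implies Chebyshev's inequality is classical, and
follows from Hoeffding's covariance identity; see \cite{Le}. Fill and Kahn
\cite[Remark 2.1]{FK} also note that their order can be tested on indicators.)
Hard constraints need no separate treatment, since the maps $F_v$ never leave
$\Omega$.

The nesting does require the spins to be totally ordered, as they are in
\cite{PW}. We do not recover the extension in \cite[\S 8]{FK} to partially
ordered spins, for which positive correlations are assumed as an additional
hypothesis.

\end{document}
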